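\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts}

\title[Canonical reduction systems]{A short proof of the exponential bound for canonical reduction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Koberda and Mangahas that the canonical reduction system of a mapping class has length at most exponential in word length, with a computable base. We show that when an invariant curve is too long, a single surgery produces a periodic curve crossing it. The argument treats closed and punctured surfaces together, makes no use of the Nielsen--Thurston classification, and improves the explicit exponent.
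\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the estimate on which Koberda and Mangahas base their two algorithms for classifying elements of the mapping class group $\Mod(S)$ \cite[Theorem 1.1]{KM}. The estimate concerns the \emph{canonical reduction system} $\sigma(f)$ of a mapping class $f$, which consists of the $f$--periodic curves that no $f$--periodic curve crosses. Our conventions, including the meaning of a \emph{reasonable length}, are in Section \ref{s:back}.

\begin{thm}[Koberda--Mangahas]\label{t:estimate}
Fix a finite generating set $X$ of $\Mod(S)$, with word length $\ell_X$, and a reasonable length $\ell$ on curves. From these data one can compute a constant $C$ such that
\[\ell(\alpha)\leq C^{\ell_X(f)}\]
whenever $f\in\Mod(S)$ and $\alpha\in\sigma(f)$.
\end{thm}

The idea of the proof is as follows. Suppose that $f$ fixes a curve $\alpha$, and that a curve $\gamma$ meets $\alpha$ far more often than it meets its own first few images under $f$. Then some arc of $\gamma$ running through three consecutive points of $\gamma\cap\alpha$ has its first few images pairwise disjoint. Closing this arc up along $\alpha$ gives a curve $\beta$ which crosses $\alpha$. Disjoint arcs of this kind close up to boundedly many curves, so $\beta$ is periodic, and therefore $\alpha\notin\sigma(f)$.

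For twist generators the same argument gives an explicit bound.

\begin{prop}\label{p:twists}
Suppose that $X$ consists of Dehn twists and half-twists about the curves of a finite set $\Gamma$, any two of which intersect at most $M$ times. Then for all $f\in\Mod(S)$, $\alpha\in\sigma(f)$ and $\gamma\in\Gamma$,
\[i(\alpha,\gamma)\leq (M+1)^{57\chi(S)^2\ell_X(f)}.\]
\end{prop}

This is \cite[Theorem 3.1]{KM} with $57$ in place of $217$. Summing over $\Gamma$ gives the same improvement in \cite[Proposition 1.4]{KM}. We do not revisit the algorithms of \cite{KM}, which take the length bound as an input.

There are several earlier approaches to Theorem \ref{t:estimate}. As Koberda and Mangahas point out, the existence of $C$ can be extracted from Tao's work on the conjugacy problem \cite{Tao}, which rests on the geometry of the curve complex. Their own proof starts from the decomposition of a power of $f$ into pseudo-Anosov pieces, identity pieces and twists \cite{Iv}. It then treats the boundary of a pseudo-Anosov piece and the core of a twist separately. The second case requires an analysis of lifts to the hyperbolic plane and a bound on the orders of periodic mapping classes. Bell \cite{Bell} gave another proof for surfaces with at least one marked point. He finds a short invariant multicurve by linear programming in normal coordinates, crushes the surface along it, and repeats. In related work, Bell and Webb \cite{BW} use the curve graph to compute $\sigma(f)$ in polynomial time, and Watanabe \cite{Wat} uses subsurface projections to bound $i(\gamma,f^m(\gamma))$ from below for pure $f$. The proof given here needs only the definition of $\sigma(f)$ and the three basic facts about curves and arcs listed in Section \ref{s:facts}.

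\subsection{Credits} The plan of comparing $i(\alpha,\gamma)$ with the exponentially bounded numbers $i(\gamma,f^m(\gamma))$ comes from \cite{KM}. An inequality of the same kind as Theorem \ref{t:main} below is implicit there, and the count of disjoint arcs appears in their pseudo-Anosov case. The surgery we use is classical: it goes back at least to Lickorish \cite{Lic}, and its outputs are the bicorn curves of \cite{PS}. Lemma \ref{l:count} is an easy, explicit instance of the principle that curves with bounded pairwise intersections are bounded in number \cite{JMM}. Our contribution is to use the surgery to build a periodic curve crossing $\alpha$, which removes the need for both the structure theory and the two cases.

\section{Background}\label{s:back}

Throughout, $S$ is a connected orientable surface of genus $g$ with $n\geq 0$ punctures, and $\chi=\chi(S)<0$. A \emph{curve} is the isotopy class of a simple loop bounding neither a disk nor a once-punctured disk; we use the same letter for a curve and a chosen representative. Two curves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. A set of distinct, pairwise disjoint curves has at most
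\[\xi=3g-3+n\leq \tfrac32|\chi|\]
elements. We assume $\xi\geq1$, since otherwise there are no curves. A \emph{half-twist} about a curve bounding a twice-punctured disk is the usual mapping class supported on that disk and exchanging the punctures.

A finite set $\Gamma$ of curves \emph{fills} if every curve crosses one of its members. In that case we put
\[\ell_\Gamma(\delta)=\sum_{\gamma\in\Gamma}i(\delta,\gamma)\geq 1.\]
As in \cite{KM}, a length $\ell$ on curves is \emph{reasonable} if it agrees with such an $\ell_\Gamma$ up to given multiplicative and additive constants. Hyperbolic length and conjugacy length in $\pi_1(S)$ are examples. We will use only that $\ell\leq K\ell_\Gamma$ for a given $K\geq1$.

\subsection{Canonical reduction systems}\label{s:crs}
A curve is \emph{periodic} under $f\in\Mod(S)$ if a nonzero power of $f$ fixes it. Following Birman, Lubotzky and McCarthy \cite{BLM}, we let $\sigma(f)$ be the set of periodic curves which cross no periodic curve. This is the standard canonical reduction system, which is also described as the intersection of the maximal reduction systems of $f$; see \cite{BLM,Iv,FM} and \cite[Sections 2.1 and 4]{KM}.

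By definition, $\sigma(f)$ is an $f$--invariant set of pairwise disjoint curves. Hence each $\alpha\in\sigma(f)$ is fixed by $f^p$ for some $1\leq p\leq\xi$. The identity has empty canonical reduction system, so we may always assume $\ell_X(f)\geq1$.

\subsection{Curves and arcs}\label{s:facts}
Fix a complete hyperbolic metric of finite area on $S$. For a simple loop $\alpha$ representing a curve, write $S_\alpha$ for $S$ cut along $\alpha$. A properly embedded arc in $S_\alpha$ is \emph{essential} if it does not cut off a disk. We use the following standard facts.

\begin{enumerate}
\item[(A)] Two transverse simple loops are in minimal position if and only if they form no bigon, and distinct simple closed geodesics are in minimal position. Freely homotopic essential simple loops are isotopic. See \cite[Section 1.2]{FM}.
\item[(B)] If two pairs of simple loops, each in minimal position, represent the same ordered pair of distinct curves, then an ambient isotopy carries one pair to the other \cite[Lemma 2.9]{FM}.
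\item[(C)] Any finite family of disjoint essential arcs in $S_\alpha$ is contained in at most $3|\chi|$ disjoint \emph{bands}. Here a band is an embedded rectangle with two opposite sides, its \emph{ends}, on $\partial S_\alpha$, and each arc runs through its band from one end to the other.
\end{enumerate}
For (C), use one band for each class of parallel arcs. Once the boundary circles are shrunk to punctures, representatives of these classes extend to an ideal triangulation of $S_\alpha$, which has $3|\chi|$ edges.

\section{The main estimate}

Both results of the introduction come from one inequality, in which no generating set appears.

\begin{thm}\label{t:main}
Let $f\in\Mod(S)$ and $\alpha\in\sigma(f)$. Every curve $\gamma$ satisfies
\[i(\alpha,\gamma)\leq 1800\chi^2\max_{1\leq m\leq 45\chi^2} i(\gamma,f^m(\gamma)).\]
\end{thm}

\subsection{Proof of Theorem \ref{t:estimate} using Theorem \ref{t:main}}
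Let $\Gamma$ fill, with $\ell\leq K\ell_\Gamma$. The geodesics of $\Gamma$ form a graph $G$ whose complementary regions are disks and once-punctured disks. So for each $x\in X\cup X^{-1}$ and $\gamma\in\Gamma$ we can write $x^{-1}(\gamma)$, up to free homotopy, as a closed edge path in $G$, say with $e(x,\gamma)$ edges. Set $\lambda=\max_x\sum_\gamma e(x,\gamma)$.

Any curve $\delta$ has a representative, close to its geodesic, which misses the vertices of $G$ and meets $G$ transversely in $\ell_\Gamma(\delta)$ points. Thus
\[i(x(\delta),\gamma)=i(\delta,x^{-1}(\gamma))\leq e(x,\gamma)\,\ell_\Gamma(\delta),\]
and so $\ell_\Gamma(x(\delta))\leq\lambda\,\ell_\Gamma(\delta)$. By induction, for $\gamma\in\Gamma$ and $m\geq1$ we have
\[i(\gamma,f^m(\gamma))\leq\ell_\Gamma(f^m(\gamma))\leq\lambda^{m\ell_X(f)}\ell_\Gamma(\gamma).\]
Put $L=\sum_{\gamma\in\Gamma}\ell_\Gamma(\gamma)$. Summing Theorem \ref{t:main} over $\Gamma$ gives $\ell(\alpha)\leq 1800\chi^2KL\,\lambda^{45\chi^2\ell_X(f)}$. Since $\ell_X(f)\geq 1$, we may take
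\[C=1800\chi^2KL\,\lambda^{45\chi^2}.\]
The integers $L$ and $\lambda$ are read off from $\Gamma$ and its images under the generators, so $C$ is computable.\qed

\subsection{Proof of Proposition \ref{p:twists} using Theorem \ref{t:main}}
Let $x\in X\cup X^{-1}$ be a twist or half-twist about $\gamma'\in\Gamma$, and let $\delta$ be a curve. One obtains $x(\delta)$ by smoothing the crossings of $\delta$ with parallel copies of $\gamma'$. A twist uses $i(\delta,\gamma')$ copies. A half-twist uses half as many, since it shifts each strand of $\delta$ halfway around $\gamma'$ and preserves the family of parallel arcs of $\delta$ in the twice-punctured disk. Smoothing creates no intersections with a third curve, so for $\gamma\in\Gamma$,
\[i(x(\delta),\gamma)\leq i(\delta,\gamma)+M\,i(\delta,\gamma').\]
Each letter therefore multiplies $\max_{\gamma\in\Gamma}i(\delta,\gamma)$ by at most $M+1$, whence $i(\gamma,f^m(\gamma))\leq M(M+1)^{m\ell_X(f)}$. Theorem \ref{t:main} now gives
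\[i(\alpha,\gamma)\leq1800\chi^2M\,(M+1)^{45\chi^2\ell_X(f)}.\]
Finally, $1800\chi^2\leq 2^{11\chi^2}$, so $1800\chi^2M\leq(M+1)^{12\chi^2}$.\qed

\subsection{Proof of Theorem \ref{t:main}}
Represent $\alpha$ by its geodesic, and put $N=30|\chi|$. A \emph{bridge} is an embedded arc transverse to $\alpha$ which meets $\alpha$ exactly in its two endpoints and in one interior point, its \emph{midpoint}, and whose two halves are essential in $S_\alpha$. Its \emph{closing arc} is the arc of $\alpha$ which joins the endpoints and avoids the midpoint. The union of a bridge and its closing arc is a simple loop, the \emph{closure} of the bridge.

\begin{lemma}\label{l:cross}
The closure $\beta$ of a bridge is a curve which crosses $\alpha$.
\end{lemma}

\begin{proof}
If the bridge reaches its two endpoints from the same side of $\alpha$, push the closing arc off to that side. Then $\beta$ meets $\alpha$ only at the midpoint, so $i(\alpha,\beta)=1$. Otherwise, tilt the closing arc so that it crosses $\alpha$ once. Then $\alpha$ cuts $\beta$ into two arcs, each of which is a half of the bridge with an endpoint slid along $\partial S_\alpha$. These arcs are essential, so there is no bigon, and $i(\alpha,\beta)=2$ by (A). As $i(\alpha,\beta)>0$, the loop $\beta$ bounds neither a disk nor a once-punctured disk.
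\end{proof}

\begin{lemma}\label{l:count}
Among any $N+1$ pairwise disjoint bridges, two have isotopic closures.
\end{lemma}

\begin{proof}
By (C), the halves of the bridges lie in at most $3|\chi|$ disjoint bands. Choose a point $*\in\alpha$ lying on no bridge, and let $I=\alpha\setminus\{*\}$. The point $*$ has two copies in $\partial S_\alpha$. Whenever a copy lies in an end of a band, split that band lengthwise there, by removing a thin strip disjoint from the bridges. This leaves at most $3|\chi|+2$ bands, all with ends in $I$.

Since $I$ is contractible, it can serve as the basepoint of $\pi_1(S)$. Each end $E$ then determines an element $w_E\in\pi_1(S)$, given by running through the band starting from $E$. Orient $\alpha$. The midpoint of a bridge lies in one end $E$ on the left of $\alpha$ and in one end $F$ on the right. The closing arc passes through $*$ at most once, so the closure, suitably oriented, is freely homotopic to
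\[w_E^{-1}\,w_F\,\alpha^{\epsilon}\qquad\text{for some }\epsilon\in\{-1,0,1\}.\]

It remains to count the pairs $(E,F)$ which occur. The ends on each side of $\alpha$ are disjoint subintervals of $I$; number them in order, separately on each side. As we pass through the midpoints in order along $I$, neither the number of $E$ nor that of $F$ decreases. So the sum of the two numbers determines the pair, and this sum is at most the total number of ends, which is at most $6|\chi|+4$. The closures therefore lie in at most $3(6|\chi|+4)\leq N$ homotopy classes. Two of them are homotopic, hence isotopic by (A).
\end{proof}

Now let $D$ be the maximum in Theorem \ref{t:main}, and suppose for a contradiction that
\[i(\alpha,\gamma)>1800\chi^2D=2N^2D.\]
Choose $1\leq p\leq\xi$ with $f^p(\alpha)=\alpha$, and for $0\leq j\leq N$ let $\gamma_j$ be the geodesic representing $f^{pj}(\gamma)$. Since $\gamma$ crosses $\alpha$, it is not periodic, so the $\gamma_j$ are distinct. Since $pN\leq45\chi^2$, any two of them meet in at most $D$ points. There are more than $\xi$ of them, so $D\geq1$, and in particular $i(\alpha,\gamma)\geq 3$. By (B), we can represent $f^{pj}$ by a homeomorphism $h_j$ with
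\[h_j(\alpha)=\alpha\qquad\text{and}\qquad h_j(\gamma_0)=\gamma_j.\]

By (A), any three points of $\gamma_0\cap\alpha$ which are consecutive along $\gamma_0$ span a bridge $a\subset\gamma_0$. This gives $i(\alpha,\gamma)$ bridges, and each point of $\gamma_0$ lies on at most three of them. Discard $a$ if $h_j(a)$ contains a point of $\gamma_j\cap\gamma_k$ for some $j<k$. The number discarded is at most
\[3\binom{N+1}{2}D\leq 2N^2D<i(\alpha,\gamma),\]
so some bridge $a$ remains. Let $\beta$ be its closure.

For $j<k$, the arc $h_j(a)$ misses $\gamma_k$, which contains $h_k(a)$. Thus $h_0(a),\dots,h_N(a)$ are pairwise disjoint bridges, and their closures are $h_0(\beta),\dots,h_N(\beta)$. By Lemma \ref{l:count}, we have $f^{pj}(\beta)=f^{pk}(\beta)$ for some $j<k$, so $\beta$ is periodic. By Lemma \ref{l:cross}, it crosses $\alpha$. This contradicts $\alpha\in\sigma(f)$.\qed

\end{document}
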